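\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\mo}{\setminus\{0\}}

\begin{document}

\title{Splitting of singularities via homotopy excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For link stable deformations of a function on a space with isolated singularity, Jiang and Tib\u ar decomposed the Milnor fibre as a bouquet, and showed that the Milnor fibration does not change when the singularity does not split. We give a short proof, which consists in deleting the singular point and applying homotopy excision. It also yields the homotopy statements in dimension three, which they excluded.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\bC^m\times\bC,0)$ be the germ of an analytic set, $f$ a holomorphic function on it, and $l$ the projection to the last factor. We view the slices $X_t:=X\cap l^{-1}(t)$ as subsets of $\bC^m$, write $f_t:=f|X_t$, and suppose that $0\in X_t$ and $f_t(0)=0$. Fix a Whitney stratification of $X$, and let $\Sigma$ be the stratified critical set of $(f,l)$. Balls and discs are closed, $\rho(z):=|z|^2$ on $\bC^m$, and $F_t$ is the Milnor fibre of $f_t$ at $0$.

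The following notions come from Jiang and Tib\u ar \cite{JT}, whose statements we number as in the arXiv version.

\subsection{Definition}
The family $(X_t,f_t)$ is a {\it deformation of an isolated singularity} if $\Sigma\cap X_0\subset\{0\}$ near the origin. For small $t$, the set $\Sigma\cap X_t\mo$ then consists of finitely many points $P_1,\dots,P_\sigma$, which tend to $0$ with $t$. The singularity {\it does not split} if there are none.

\subsection{Definition}
The family has {\it link stability} if there is a ball $B$ centred at $0$ such that, for all small $t$, the cone over $X_t\cap\partial B$ admits a homeomorphism onto $X_t\cap B$ under which the cone parameter corresponds to $\rho$. Every smaller ball centred at $0$ then has the same property.

\medskip

Our standing hypothesis is:

\begin{itemize}
\item[(H)] $(X_t,f_t)$ is a deformation of an isolated singularity with link stability. For all small $t$, the germ $(X_t,0)$ is irreducible of dimension $n+1\ge2$, and $X_t\mo$ is non-singular in a ball independent of $t$.
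\end{itemize}

Under (H), and for $n\ne2$, it is proved in \cite[Theorem 2.10]{JT} that $F_0$ has the homotopy type of a bouquet of $F_t$ with $n$-spheres. This leads in \cite[Theorem 3.2]{JT} to an extension of the theorem of L\^e and Ramanujam \cite{LR}. For a fixed space $X_t=X_0$ and a generic splitting, the bouquet theorem is due to Siersma \cite{Si}, again for $n\neq2$. Tib\u ar \cite{Ti} used the carrousel to decompose the Milnor fibre on a fixed stratified space of any dimension.

The proof in \cite{JT}, which follows \cite{Si}, has three stages. A map $\varphi$ from the bouquet to $F_0$ is shown to be a homology isomorphism. The fundamental groups are then compared through those of the boundaries, which requires $n\ge3$. Finally, one constructs a covering of $X_t$ branched at $0$ and repeats the first stage upstairs, with lifted paths and thimbles.

We keep the map $\varphi$ and replace these stages by one observation. Once the origin is deleted, link stability says that $\varphi$ becomes a homotopy equivalence after the local Milnor tubes are glued to its source and target. These tubes are $n$-connected relative to their fibres. By homotopy excision, for $n\ge2$ this can happen only if $\varphi$ was a homotopy equivalence already. No fundamental group is computed, no covering or thimble is constructed, and $n=2$ is not an exception.

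No result of \cite{JT}, \cite{Si} or \cite{Ti} is used below.

\section{The bouquet decomposition}

We first set up the Milnor tubes. Lemma \ref{local} is classical, going back to Milnor \cite{M1} and Hamm \cite{Ham}, and we include its proof. All the pairs of spaces that occur can be triangulated, and ``retracts'' means ``strongly deformation retracts''.

\subsection{}\label{data}
Let $(Y,0)\subset\bC^m$ be an irreducible germ of dimension $n+1$, non-singular off $0$, and let $g:(Y,0)\to(\bC,0)$ be holomorphic with no critical point off $0$. A ball $B$ and a disc $D$, centred at the origins, are {\it Milnor data} for $g$ if:
\begin{itemize}
\item[(a)] $\rho$ has no critical point on $Y\cap B\mo$ or on $g^{-1}(0)\cap B\mo$;
\item[(b)] on $Y\cap B\setminus g^{-1}(0)$, the gradients of $\rho$ and $|g|$ are non-zero and never point in opposite directions;
\item[(c)] the fibres of $g$ over $D$ are transversal to $\partial B$.
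\end{itemize}
Conditions (a) and (b) hold for small $B$ by the curve selection lemma. For (b), note that $\rho$ and $|g|^2$ both increase near $0$ along any analytic arc that starts at $0$ and leaves $g^{-1}(0)$. Condition (c) then holds for small $D$. For a fixed $u\in\partial D$, put
\begin{gather*}
T:=Y\cap B\cap g^{-1}(D),\qquad F:=T\cap g^{-1}(u),\\
\partial T:=(T\cap\partial B)\cup(T\cap g^{-1}(\partial D)).
\end{gather*}

We use the index estimate of Andreotti and Frankel \cite{AF} in the following form.
\begin{itemize}
\item[($*$)] Let $V$ be the part of an $n$-dimensional complex submanifold that lies in a ball, or between two concentric spheres. If $V$ is compact and transversal to the spheres, then up to homotopy it is obtained from its outer boundary by attaching cells of dimension $\ge n$.
\end{itemize}

\subsection{Lemma}\label{local}
{\sl In this situation:
\begin{itemize}
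\item[1)] $T$ is contractible, $Y\cap B\mo$ retracts onto $T\mo$, and the pair $(Y\cap B,\,g^{-1}(0)\cap B)$ is homeomorphic to the cone over $(\partial T,\,\partial T\cap g^{-1}(0))$;
\item[2)] the pair $(T\mo,F)$ is $n$-connected, and $F$ is connected.
\end{itemize}}

\begin{proof}
1) By (a), (b) and a partition of unity, there is a vector field $v$ on $Y\cap B\mo$, tangent to $g^{-1}(0)$, with $v\rho>0$ everywhere and $v|g|>0$ wherever $g\notin\Int D$. (At the latter points, take the sum of the two unit gradients.) Each trajectory runs from $0$ to $\partial B$. It meets $T$ in an initial segment, whose end is its only point on $\partial T$. So the flow identifies $\partial T$ with $Y\cap\partial B$, and exhibits $T$ and $Y\cap B$ as the cones over these sets. This gives 1).

2) By the cone structure we may replace $T\mo$ by $\partial T$. By (c), $T\cap\partial B\cong\partial F\times D$, so $F\cup(T\cap\partial B)$ retracts onto $F$. Cutting the circle $\partial D$ at $u$, we see that $\partial T$ is obtained from $F\cup(T\cap\partial B)$ by attaching $F\times[0,1]$ along its whole boundary. By ($*$), this amounts to attaching cells of dimension $\ge n+1$. Finally, $T\mo$ is connected because $Y$ is irreducible. Since $n\ge1$, so is $F$.
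\end{proof}

\subsection{}\label{family}
Assume (H). Fix Milnor data $(B,D)$ for $f_0$, with $B$ inside the balls in (H) and $\Sigma\cap X_0\cap B\subset\{0\}$.

Near any $p\in X_0\cap B\mo$, the set $X$ is a manifold, and hence $(f,l)$ is a submersion on it. Indeed, $l$ is a submersion on all strata near $p$, so $X$ has pure dimension $n+2$ there. If a linear map $\pi:\bC^m\to\bC^{n+1}$ gives coordinates on $X_0$ at $p$, then $(\pi,l):(X,p)\to\bC^{n+2}$ is a branched covering. A generic point of $\bC^{n+1}\times\{0\}$ has a single preimage, which lies in an open stratum and is unramified. So the covering has degree one and is an isomorphism.

By compactness, for all small $t$ the function $f_t$ therefore satisfies (c), and satisfies (b) at the points where $f_t\notin\Int D$. Set
$$E_t:=X_t\cap B\cap f_t^{-1}(D),$$
and define $\partial E_t$ in the same way as $\partial T$. For small $t$, the points $P_0:=0,P_1,\dots,P_\sigma$ lie in $E_t\setminus\partial E_t$. Write $b_i:=f_t(P_i)$.

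\subsection{Lemma}\label{global}
{\sl For small $t$:
\begin{itemize}
\item[1)] there is a homeomorphism $\partial E_0\to\partial E_t$ over $D$ which is a diffeomorphism on each of the two faces;
\item[2)] over $D\setminus\{b_0,\dots,b_\sigma\}$, the map $f_t:E_t\to D$ is a smooth bundle with fibre $F_0$;
\item[3)] $X_t\cap B\mo$ retracts onto $E_t\mo$.
\end{itemize}}

\begin{proof}
For 1), lift the constant vector field $(0,t)$ on $\bC^2$ through $(f,l)$, near the sets $\partial E_s$, to a field tangent to $\partial B\times\bC$, and integrate it. Ehresmann's theorem and 1) give 2). For 3), flow down the sum of the unit gradients of $\rho$ and $|f_t|$ until $f_t$ reaches $\partial D$.
\end{proof}

\subsection{Theorem}\label{bouquet}
{\sl Under {\rm (H)}, for all small $t$ there is a homotopy equivalence
$$F_0\simeq F_t\vee S^n\vee\dots\vee S^n,$$
where the number of spheres is $\mu_1+\dots+\mu_\sigma$, and $\mu_i$ is the Milnor number of $f_t$ at $P_i$.}

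\begin{proof}
Fix $t$. Write $E:=E_t$, and $E(S):=E\cap f_t^{-1}(S)$ for $S\subset D$. Choose Milnor data $(B^i,D^i)$ at the points $P_i$, interior to $B$ and $D$, so that the balls are disjoint and the discs are equal or disjoint. Choose a polygonal tree $\Gamma\subset\Int D$ which meets each $D^i$ in a single boundary point $u_i$.

Let $E^i$ be the Milnor tube at $P_i$ and $F^i$ its fibre over $u_i$. Then $F^0=F_t$. For $i\ge1$, the fibre $F^i$ has the homotopy type of a bouquet of $\mu_i$ spheres $S^n$ \cite[Theorems 6.5 and 7.2]{M1}. The space $F^*:=E(\Gamma)\cong F_0\times\Gamma$ is connected and homotopy equivalent to $F_0$.

\smallskip
{\it Step 1.} We use the usual Lefschetz decomposition (cf.\ \cite{La,Si}). By Lemma \ref{global}.2, $E$ retracts onto $E(\Gamma\cup\bigcup D^i)$. Over $D^i$, the complement of the interiors of the balls $B^j$ with $b_j=b_i$ is a trivial bundle $W_i\times D^i$, by (c) and Ehresmann's theorem. It retracts onto $(W_i\times\{u_i\})\cup(\partial'W_i\times D^i)$, where $\partial'W_i$ is the part of $\partial W_i$ on the small spheres. Both retractions take place away from the origin. Hence $E\mo$ retracts onto
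$$R:=F^*\cup(E^0\mo)\cup E^1\cup\dots\cup E^\sigma,\qquad\text{where } F^*\cap E^i=F^i .$$

{\it Step 2.} The three inclusions
$$E^0\mo\ \subset\ X_t\cap B^0\mo\ \subset\ X_t\cap B\mo\ \supset\ E\mo$$
are homotopy equivalences, by Lemma \ref{local}.1, link stability and Lemma \ref{global}.3 respectively. So $E^0\mo\subset R$ is a homotopy equivalence.

\smallskip
{\it Step 3.} Form $A$ from the disjoint union of the $F^i$ by joining $F^0$ to each of the others by an interval. Thus $A\simeq F^0\vee\dots\vee F^\sigma$. Since $F^*$ is connected, the inclusions $F^i\subset F^*$ extend to a map $\varphi:A\to F^*$. Glue the tubes to $A$ along their fibres to obtain
$$C:=A\cup(E^0\mo)\cup E^1\cup\dots\cup E^\sigma .$$
Then $R=F^*\cup_\varphi C$. As $E^1,\dots,E^\sigma$ are contractible, $C$ retracts onto $E^0\mo$. By Step 2, the map $C\to F^*\cup_\varphi C$ is a homotopy equivalence.

The pair $(C,A)$ is $n$-connected, because each of the glued pairs is. For $(E^0\mo,F^0)$ this is Lemma \ref{local}.2. For $i\ge1$, $E^i$ is contractible and $F^i$ is $(n-1)$-connected.

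By Lemma \ref{excision} below, $\varphi$ is a homotopy equivalence if $n\ge2$, and a homology isomorphism if $n=1$. In the latter case $F_0$ and the $F^i$ are connected surfaces with boundary. So $A$ and $F_0$ are, up to homotopy, bouquets of the same number of circles.
\end{proof}

The lemma just used is a folklore consequence of the Blakers--Massey theorem \cite[Theorem 4.23]{Hat}, which states the following. Let $Z\cup C$ be a union of two subcomplexes with non-empty connected intersection $A$. If $(Z,A)$ is $k$-connected and $(C,A)$ is $r$-connected, with $k,r\ge0$, then $\pi_i(Z,A)\to\pi_i(Z\cup C,C)$ is bijective for $i<k+r$.

\subsection{Lemma}\label{excision}
{\sl Let $\varphi:A\to Z$ be a map of connected CW complexes, and let $(C,A)$ be a CW pair such that $C\to Z\cup_\varphi C$ is a homotopy equivalence. Then $\varphi$ is a homology isomorphism. If $(C,A)$ is $2$-connected, then $\varphi$ is a homotopy equivalence.}

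\begin{proof}
Passing to the mapping cylinder of a cellular approximation of $\varphi$, we may assume that $A=Z\cap C$. Then $H_*(Z,A)\cong H_*(Z\cup C,C)=0$.

Let $(C,A)$ be $2$-connected. The pair $(Z,A)$ is $0$-connected. If it is $k$-connected, then $\pi_{k+1}(Z,A)\cong\pi_{k+1}(Z\cup C,C)=0$, so it is $(k+1)$-connected. Thus all $\pi_k(Z,A)$ vanish, and Whitehead's theorem applies.
\end{proof}

\subsection{Remark}
With Thom's first isotopy lemma in place of Ehresmann's theorem, the retractions of Step 1 exist for a function with isolated singularities on any Whitney stratified space, provided (c) holds. Suppose that $E$ is contractible and that $F^*$ and the $F^i$ are connected. If the origin is kept, then $C$ and $F^*\cup_\varphi C\simeq E$ are both contractible. So $\varphi$ is a homology isomorphism, hence a homotopy equivalence when these fibres are simply connected. This is \cite[Theorem 2.4]{JT}.

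\subsection{Example}
Link stability cannot be omitted, even in homology. Take $f=z_1$ on
$$X=\{z_0^2+\dots+z_{n+1}^2=tz_0\},$$
stratified by the origin, the rest of the $t$-axis, and the complement of that axis. For $t\ne0$, the quadric $X_t$ is smooth, $F_t$ is contractible, and $f_t$ has the two Morse points $(t/2,\pm t/2,0,\dots,0)$. The bouquet is $S^n\vee S^n$, whereas $F_0\simeq S^n$.

Here $E_t\simeq S^{n+1}$. So the contractibility of $E_t$, stated for arbitrary deformations in \cite[Lemma 2.5, 4)]{JT}, needs a hypothesis such as link stability. Theorems 2.10 and 3.2 of that paper do have this hypothesis.

\section{The theorem of L\^e--Ramanujam type}

\subsection{}\label{nosplit}
The passage from the homotopy type of the fibre to the fibration is the argument of \cite{LR}, as it is in \cite{JT}. Suppose that the singularity does not split, and keep the notation of the proof of Theorem \ref{bouquet}. Now $\sigma=0$, and $\Gamma$ can be any one point $u\in\partial D^0$. Then $F^*=E(u)$, and $\varphi$ is the inclusion $F_t\subset F^*$. With $W:=F^*\setminus\Int B^0$, Step 1 gives
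\begin{equation}\label{collar}
E(D^0)=E^0\cup(W\times D^0),\quad\text{glued along }\partial F_t\times D^0 .
\end{equation}

Shrink $D$ onto $D^0$ by a radial isotopy fixed near the centre. By Lemma \ref{global}.2, this isotopy lifts to $E$. Together with Lemma \ref{global}.1, it identifies
\begin{equation}\label{ident}
f_0:\partial E_0\to D\qquad\text{with}\qquad f_t:\partial\bigl(E(D^0)\bigr)\to D^0,
\end{equation}
smoothly on each face. In particular, $E(\partial D^0)\to\partial D^0$ is a copy of the Milnor fibration of $f_0$.

\subsection{Theorem}\label{LRthm}
{\sl Assume {\rm (H)} and that the singularity does not split. Then, for all small $t$:
\begin{itemize}
\item[1)] $F_t$ and $F_0$ are homotopy equivalent;
\item[2)] the Milnor fibrations of $f_t$ and $f_0$ over the circle are fibre homotopy equivalent.
\end{itemize}
If $n=1$, or if $n\ge3$ and $F_t$ is simply connected, then also:
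\begin{itemize}
\item[3)] these fibrations are diffeomorphic;
\item[4)] the pairs $(X_t\cap B^0,\,f_t^{-1}(0)\cap B^0)$ and $(X_0\cap B,\,f_0^{-1}(0)\cap B)$ are homeomorphic.
\end{itemize}}

\begin{proof}
The inclusion $F_t\subset F^*$ is a homotopy equivalence, by Step 3 if $n\ge2$ and by Lemma \ref{product} below if $n=1$. This gives 1).

Since $u$ is arbitrary, the inclusion $E^0\cap f_t^{-1}(\partial D^0)\subset E(\partial D^0)$ is a map of bundles over the circle which is a homotopy equivalence on every fibre. Such a map is a fibre homotopy equivalence \cite[Theorem 6.3]{Do}. This gives 2).

Under the additional assumption, $W\cong\partial F_t\times[0,1]$ by Lemma \ref{product}. By \eqref{collar}, $E(D^0)$ is then $E^0$ with a fibrewise collar added. Compressing the collar gives a homeomorphism $E(D^0)\to E^0$ over $D^0$, which is the identity near $0$ and a diffeomorphism off $0$. With \eqref{ident}, it identifies $f_0:\partial E_0\to D$ with $f_t:\partial E^0\to D^0$. Restricting to the boundary circles gives 3). Taking cones and using Lemma \ref{local}.1 gives 4).
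\end{proof}

\subsection{Lemma}\label{product}
{\sl If $n=1$, or if $n\ge3$ and $F_t$ is simply connected, then $W$ is diffeomorphic to $\partial F_t\times[0,1]$.}

\begin{proof}
By Step 3 and excision, $H_*(W,\partial F_t)\cong H_*(F^*,F_t)=0$.

Let $n=1$. Each component of the oriented surface $W$ meets $\partial F_t$, since $H_0(W,\partial F_t)=0$. It also meets $\partial F^*$, since $H_2(W,\partial F_t)=0$, and its Euler characteristic is zero. So it is an annulus joining $\partial F_t$ to $\partial F^*$.

Let $n\ge3$. Both $F_t$ and $F^*\simeq F_t$ are simply connected. By ($*$), so are $\partial F_t$ and $\partial F^*$, and then $W$. A simply connected cobordism of dimension $\ge6$, with simply connected ends and with zero homology relative to one end, is a product by the $h$-cobordism theorem \cite[Theorem 9.1]{M2}.
\end{proof}

\subsection{Remark}
All four statements also hold for curves ($n=0$). In that case the union \eqref{collar} is disjoint, while $E(D^0)\simeq X_t\cap B$ is connected, so $W$ is empty.

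For $n=2$, statements 3) and 4) are claimed neither in \cite{JT} nor here. In the classical case $X_t=\bC^3$, topological triviality has recently been announced in \cite{OA}.

\end{document}
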